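# Height functions and the semi-invariant picture near the null root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson, Igusa, Kim and Todorov described the wall-and-chamber structure of a tame hereditary algebra near the null root. It is a co-amalgamated product of the structures of Nakayama algebras, its chambers are the support regular clusters, and it is invariant under cluster tilting. We give short proofs of these theorems. A stability condition on a tube is a height function on ℤ, and its cluster is read off from the valleys of that function. Invariance under mutation comes from one tensor–Hom adjunction.

## 1. Introduction

The paper [HIKT] has four main theorems, A–D, of which the co-amalgamation theorem is B. We prove all four in full generality, using no result of [HIKT].

**Previous work.** The only proofs of B–D that I know are the original ones.

- The proof of B uses a cyclic partial-sum lemma and the description in [IPT] of all linear relations among quasi-simple modules.
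- The proof of C transfers rigid objects to and from Nakayama algebras and constructs a polyhedral fan. It then uses trace submodules, torsion classes and the τ-tilting description of walls and chambers in [BST].
- The proof of D combines mutation theorems of Reading, of Derksen–Weyman–Zelevinsky and of Mou [Mou].

The combinatorics of a single tube or Nakayama algebra is developed in [BBM, Ad, BD]. The papers [RS1, RRS, RS2] describe the affine mutation fan inside the imaginary wall and its behaviour under mutation. The chambers studied here lie on the two sides of that wall.

**What is new.** The theorems are those of [HIKT]; the contribution is the proofs.

- B follows from a dimension count and the fact that a periodic sequence has a maximum. We also correct the map used in the original proof.
- C follows from one elementary lemma on real sequences, with no τ-tilting theory or torsion classes. The lemma also computes the cluster containing a given point and gives the wall labels explicitly.
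- D is proved from the basic properties of cluster categories. We use no potentials and assume no mutation theorem for stability conditions, representations or g-vectors.
- For A, a short convexity argument replaces the induction over sets of dimension vectors. The rest of that proof is essentially the original one.

**Borrowed ideas.** Our intervals are the finite and infinite arcs of [BBM]. Valleys form a periodic version of the Cartesian tree [Vu], and periodic height functions and trees were used for quivers of type Ã in [ITW]. The functors in §6 are versions of the reflection functors of [BMR1, Mou]; compare also [SY]. The octahedral computation in Lemma 3 follows the idea of [DK].

### Definitions

Algebras are basic and finite dimensional over an algebraically closed field $K$, with $n$ simple modules. For $\theta\in\mathbb R^n$ write $\theta(M)=\theta\cdot\underline{\dim}\,M$ and
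$$D(M)=\{\theta:\ \theta(M)=0,\ \theta(N)\le0\text{ for all }N\subseteq M\}.$$
The module $M$ is *$\theta$-semistable* if $\theta\in D(M)$. We have $D(M\oplus M')=D(M)\cap D(M')$. For $0\ne v\in D(M)$ put
$$D_v(M)=\{w\in v^\perp:\ v+\varepsilon w\in D(M)\text{ for some }\varepsilon>0\}.$$
Let $\mathfrak D(\Lambda)$ and $\mathfrak D_v(\Lambda)$ be the sets of cones $D(M)$ and $D_v(M)$ with $M\neq0$.

In a set of cones, a *wall* is a cone of codimension one. A *chamber* is a component of the complement of the closure of the union of the cones. The set is a *wall-and-chamber structure* if it is closed under intersection, each cone lies in a wall, and the chambers are convex.

An *isomorphism* of sets of cones is a piecewise linear homeomorphism of the ambient spaces such that it and its inverse send each cone into a finite union of cones of the same dimension. This implies the condition of [HIKT, §2.1], and isomorphisms compose.

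Suppose $\Lambda$ is tame hereditary or tame cluster-tilted. Let $\eta$ and $\gamma=g(\eta)$ be the dimension vector and the g-vector of a module at the mouth of a homogeneous tube. *Regular* means $\gamma$-semistable, and $\mathfrak D_\gamma(\Lambda)$ is the *regular wall-and-chamber structure*.

## 2. The local structure

Let $M$ be $v$-semistable. Call $N\subseteq M$ a *$v$-submodule* if $v(N)=0$, or equivalently if $N$ is $v$-semistable.

**Theorem A.** *For any algebra $\Lambda$ and any $0\ne v\in D(M)$,*
$$D_v(M)=\{w\in v^\perp:\ w(M)=0,\ w(N)\le0\text{ for all $v$-submodules }N\subseteq M\}.\tag{1}$$
*For every $v\ne0$, the set $\mathfrak D_v(\Lambda)$ is a wall-and-chamber structure in $v^\perp$.*

In particular, for $v=\gamma$ only regular submodules need to be tested.

*Proof.* The cone $D(M)$ is defined by finitely many linear conditions, and near $v$ only those which are equalities at $v$ matter. This is (1). Direct sums give closure under intersection.

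Next we argue as in [As]. Take $w$ in the relative interior of $D_v(M)$, and a minimal nonzero $v$-submodule $N$ with $w(N)=0$. The functional $u\mapsto u(N)$ is nonpositive on $D_v(M)$ and vanishes at $w$, so it vanishes on $D_v(M)$. Hence $D_v(M)\subseteq D_v(N)$. The inequalities from proper nonzero $v$-submodules of $N$ are strict at $w$, so $D_v(N)$ is a wall.

For $M\ne0$, let $f_M(w)$ be the maximum of $w(N)$ over the nonzero $v$-submodules $N\subseteq M$. This is a convex function, and $w$ lies in some cone if and only if some $f_M(w)$ is zero. So each $f_M$ has constant sign on a chamber $U$.

If $f_M<0$ on $U$, the same holds on the convex hull $\operatorname{conv}U$. If $f_M>0$ on $U$, take a minimal nonzero $v$-submodule $N$ with $f_N>0$ on $U$. Then $w(N)>0$ on $U$, so $f_M(w)\ge w(N)>0$ on $\operatorname{conv}U$. Thus the connected open set $\operatorname{conv}U$ meets no cone, and so equals $U$. ∎

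## 3. Co-amalgamation

Let $H$ be a connected tame hereditary algebra. We use the following classical facts [DR, CB].

- The functional $\gamma$ is the defect, so "regular" has its usual meaning. The regular modules form a direct sum of uniserial abelian categories, the tubes.
- In each tube the dimension vectors of the quasi-simples sum to $\eta$.
- The ranks $r_1,\dots,r_m$ of the exceptional tubes satisfy $\sum(r_i-1)=n-2$, and all other tubes have rank one. For the Kronecker algebra we declare one tube exceptional, as in [HIKT].
- $g(X)\cdot\underline{\dim}\,Y=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Hom}(Y,\tau X)$.

Let $E^i_a$, for $a\in\mathbb Z/r_i$, be the quasi-simples of the $i$-th exceptional tube, with $\tau E^i_a=E^i_{a-1}$. For integers $a<b$, let $X^i(a,b)$ be the indecomposable with quasi-composition factors $E^i_{a+1},\dots,E^i_b$, from socle to top. Its nonzero regular submodules are the $X^i(a,c)$ with $a<c\le b$.

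Let $\Lambda_r$ be the path algebra of the oriented $r$-cycle modulo the paths of length $r+1$. Its indecomposables are the uniserial modules $Y(a,b)$ with composition factors $S_{a+1},\dots,S_b$, where $0<b-a\le r+1$.

For $x\in\mathbb R^r=\mathbb R^{\mathbb Z/r}$ put $t(x)=\sum x_a$. Let
$$\Delta=\Big\{(x^1,\dots,x^m)\in\prod\mathbb R^{r_i}:\ t(x^1)=\dots=t(x^m)\Big\},$$
and write $t$ for the common value. The *co-amalgamated product* of the $\mathfrak D(\Lambda_{r_i})$ consists of the preimages in $\Delta$ of their cones, together with the intersections of these preimages.

**Theorem B.** *The map $\Phi:\gamma^\perp\to\Delta$ given by $\Phi(w)^i_a=w(E^i_a)$ is a linear isomorphism from $\mathfrak D_\gamma(H)$ to the co-amalgamated product of the $\mathfrak D(\Lambda_{r_i})$.*

*Proof.* The map lands in $\Delta$, with $t=w\cdot\eta$, and both spaces have dimension $n-1$. Let $g_0(X)$ be the orthogonal projection of $g(X)$ to $\gamma^\perp$. It agrees with $g(X)$ on regular modules. Since $X^i(a,b)$ has quasi-top $E^i_b$ and its translate has quasi-socle $E^i_a$,
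$$\Phi\big(g_0(X^i(a,b))\big)=e_b-e_a\ \text{ in the $i$-th factor, and $0$ in the others.}\tag{2}$$
These vectors span the hyperplane $t=0$ of $\Delta$, while $\Phi(\eta)$ has $t=\eta\cdot\eta>0$. So $\Phi$ is onto, hence bijective.

The *height function* of $x\in\mathbb R^r$ is the function $h:\mathbb Z\to\mathbb R$ with $h(0)=0$ and $h(a)-h(a-1)=x_a$. It satisfies $h(a+r)=h(a)+t$. Put
$$W(a,b)=\{x:\ h(a)=h(b)\ge h(c)\text{ for }a\le c\le b\}.$$
By definition $D(Y(a,b))=W(a,b)$. By (1), $\Phi(D_\gamma(X^i(a,b)))$ is the preimage of the same cone in $\Delta$. An indecomposable in a non-exceptional tube gives the cone $t=0$.

It remains to handle the cone $t=0$ and the long modules. If $b-a\ge r$, then on $W(a,b)$ we have $h(a+r)\le h(a)$ and $h(b-r)\le h(b)$, so $t=0$. Thus $x\in W(a,b)$ says that $h$ is periodic and attains its maximum at $a$ and at $b$. Since every periodic sequence has a maximum,
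$$W(a,b)=W(a,a+r)\cap W(b,b+r)\quad(b-a\ge r),\qquad \{t=0\}=\bigcup_{a=1}^{r}W(a,a+r).$$
Taking intersections, each co-amalgamated cone is the image of a regular cone, and the image of each regular cone is a finite union of co-amalgamated cones. Members of smaller dimension can be dropped from that union, since the rest is closed and dense in it. ∎

**Remark.** The proof in [HIKT] (version of July 2023) uses the transpose of $\Phi$, namely $e^i_a\mapsto\underline{\dim}\,E^i_a$, in place of $\Phi^{-1}$. That map need not preserve walls. In type $\tilde A_2$, with quasi-simples $(0,1,0)$ and $(1,0,1)$, it sends $(-1,1)\in W(0,2)$ to $(1,-1,1)$, which lies on no wall.

## 4. Valleys

Fix $r\ge1$. Call $x\in\mathbb R^r$ *generic* if it lies in no $W(a,b)$. There are finitely many such cones and each lies in a hyperplane, so the generic points form an open dense set. From now on $W(b,a)=W(a,b)$ and $X^i(b,a)=X^i(a,b)$.

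An *interval* is a set $I=[a,b)\cap\mathbb Z\neq\mathbb Z$ with $-\infty\le a<b\le\infty$; we write simply $[a,b)$. Its *neighbours* are $a-1$ and $b$, when these are finite. Put $e_I=e_b-e_a\in\mathbb R^r$, where $e_{\pm\infty}=0$.

Two intervals *cross* if each contains a neighbour of the other. Equivalently, they can be written $[a,b)$ and $[a',b')$ with $a<a'\le b<b'$. A *nest* is a set $\mathcal N$ of pairwise noncrossing intervals that is invariant under translation by $r$. In a nest, a member containing a neighbour of a member $I$ contains $I$.

Finite members of a nest have fewer than $r$ elements, so the set $\mathcal N/r$ of translation orbits is finite. If $x=\sum_{I\in\mathcal N/r}\lambda_Ie_I$, then
$$h(z)-h(u)=\sum_{J\in\mathcal N}\lambda_J\big(\mathbf 1_J(u)-\mathbf 1_J(z)\big),\tag{3}$$
as one checks for $z=u+1$. Let $C(\mathcal N)$ be the set of such $x$ with all $\lambda_I\ge0$, and $C^\circ(\mathcal N)$ the set with all $\lambda_I>0$.

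A *valley* of $x$ is an interval $I$ such that $h(u)<h(z)$ for every $u\in I$ and every neighbour $z$ of $I$. The valleys form a nest $\mathcal N(x)$, since two crossing valleys would give $h(u)<h(z)<h(u)$.

**Lemma 1.**

1. *If $x\in C^\circ(\mathcal N)$, then $\mathcal N\subseteq\mathcal N(y)$ for all $y$ near $x$.*
2. *The point $x$ is generic if and only if $\mathcal N(x)$ is a maximal nest.*
3. *Let $\mathcal N$ be maximal. Then $(e_I)_{I\in\mathcal N/r}$ is a basis of $\mathbb R^r$, and $C^\circ(\mathcal N)=\{x:\mathcal N(x)=\mathcal N\}$.*
4. *Let $\mathcal N$ be maximal. Each $c\in\mathbb Z$ lies in a smallest member $I_c$, and $c\mapsto I_c$ is a bijection $\mathbb Z\to\mathcal N$. There is a smallest member $I_{c^+}$ strictly containing $I_c$, and $|c^+-c|\le r$. The coefficient of $e_{I_c}$ in any $x$ is $h(c^+)-h(c)$. The facet of $C(\mathcal N)$ on which it vanishes lies in $W(c,c^+)$.*

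*Proof.* (1) Let $u\in I\in\mathcal N$ and let $z$ be a neighbour of $I$. Every member containing $z$ contains $u$, so equation (3) gives $h(z)-h(u)\ge\lambda_I>0$. Thus $I$ is a valley of $x$. Being a valley is an open condition: for a half-line it suffices to test the $r$ points nearest its neighbour, because $h(a+r)=h(a)+t$.

(2) Let $I_c(x)$ be the largest set of consecutive integers containing $c$ on which $h\le h(c)$. It is a valley or all of $\mathbb Z$. Every valley arises in this way, from any of its highest points. Moreover $I_{c+r}(x)=I_c(x)+r$, and for $a\ne b$,
$$I_a(x)=I_b(x)\iff x\in W(a,b).$$
Hence $\mathcal N(x)$ has at most $r$ orbits, with equality exactly when $x$ is generic. By part 1, every nest lies in $\mathcal N(y)$ for some generic $y$. So the maximal nests are exactly those with $r$ orbits, and each is $\mathcal N(y)$ for a generic $y$.

(3) and (4). Write $\mathcal N=\mathcal N(y)$ with $y$ generic. The neighbours of a valley containing $c$ are higher than $c$, so that valley contains $I_c(y)$. Thus $I_c=I_c(y)$, and $c\mapsto I_c$ is a bijection.

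Let $c^+$ be a lowest neighbour of $I_c$ for $y$. A member strictly containing $I_c$ contains some neighbour $z$ of $I_c$, hence contains $I_z$, which contains $c^+$. Conversely, a member containing $c^+$ contains $I_c$. So $I_{c^+}$ is the smallest member strictly containing $I_c$, and $I_c$ is the only member containing exactly one of $c$ and $c^+$.

For arbitrary real coefficients, equation (3) now reads $h(c^+)-h(c)=\lambda_{I_c}$. Therefore the $r$ vectors $e_I$ form a basis, with the stated coordinates. If $\mathcal N(x)=\mathcal N$, these coordinates are positive, because $I_c$ is a valley of $x$. The converse follows from part 1 and maximality.

For $x\in C(\mathcal N)$, equation (3) gives $h\le h(c)$ on $I_c$. So $h(c^+)=h(c)$ implies $x\in W(c,c^+)$. Finally, if $c^+>c+r$, then $c+r\in I_c$, so $I_c+r\subseteq I_c$. This is impossible, as $I_c$ is bounded above by $c^+$. The case $c^+<c-r$ is symmetric. ∎

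The value $t(e_I)$ is $0$, $1$ or $-1$ according as $I$ is finite, a left half-line or a right half-line. So by part 3 a maximal nest contains half-lines. They all point the same way, since opposite half-lines have crossing translates. Thus $t$ has a constant nonzero sign on $C^\circ(\mathcal N)$, which we call the *sign* of $\mathcal N$.

**Example.** For $x=(2,-1,2)$, the heights at $0,\dots,4$ are $0,2,1,3,5$. The valleys are the translates of $[-\infty,3)$, $[2,3)$ and $[-\infty,4)$. The expansion is $x=e_3+(e_3-e_2)+2e_1$.

## 5. Chambers and their walls

We recall the definitions of [HIKT]. For $j\in\prod\mathbb Z/r_i$, the *projective vector* $p(j)\in\gamma^\perp$ satisfies $p(j)\cdot\eta=1$ and vanishes on each $E^i_a$ with $a\ne j_i$. That is,
$$\Phi(p(j))=(e_{j_1},\dots,e_{j_m}).$$

Let $M$ be a basic regular module and let $\mathcal P^\pm$ be sets of projective vectors. The triple $S=(M,\mathcal P^+,\mathcal P^-)$ is *support regular rigid* if:

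- $\operatorname{Hom}(M,\tau M)=0$;
- $p(\tau M)=0$ for $p\in\mathcal P^+$, and $p(M)=0$ for $p\in\mathcal P^-$;
- at least one of $\mathcal P^+$ and $\mathcal P^-$ is empty.

A *support regular cluster* is such a triple that is maximal under componentwise inclusion. The cone $C(S)$ is generated by $\mathcal P^+$, by $-\mathcal P^-$, and by the $g_0(X)$ for the indecomposable summands $X$ of $M$.

The first condition excludes summands in non-exceptional tubes, so we consider only triples without them. Let $\mathcal N_i(S)$ consist of the translates by multiples of $r_i$ of the following intervals:

- $[a,b)$ for each summand $X^i(a,b)$ of $M$, with $a<b$;
- $[-\infty,j_i)$ for each $p(j)\in\mathcal P^+$;
- $[j_i,\infty)$ for each $p(j)\in\mathcal P^-$.

By (2), the nonzero $i$-th components of the images under $\Phi$ of the generators of $C(S)$ are the corresponding vectors $e_I$.

**Theorem C.** *The map $S\mapsto\operatorname{int}C(S)$ is a bijection from the support regular clusters to the chambers of $\mathfrak D_\gamma(H)$. For a cluster $S$, each $\mathcal N_i(S)$ is a maximal nest. If it has $q_i$ orbits of half-lines, the facets of $C(S)$ are obtained as follows.*

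- *(i) Delete one summand of $M$, that is, one orbit of finite intervals.*
- *(ii) For an $i$ with $q_i\ge2$, delete one orbit of half-lines from $\mathcal N_i(S)$, that is, all projective vectors which produce it.*
- *(iii) If all $q_i=1$, delete the unique projective vector.*

*In cases (i) and (ii), let $I_c\in\mathcal N_i(S)$ be a deleted interval. Then $X^i(c,c^+)$ is the unique regular brick whose cone contains the facet. In case (iii), the facet lies in the null wall $\eta^\perp\cap\gamma^\perp$. For every $i$, it then lies in the cone of the brick $X^i(c,c^+)$ of dimension vector $\eta$, where $I_c$ is a half-line of $\mathcal N_i(S)$.*

*In particular, there are $n-1$ facets if $|\mathcal P^+\cup\mathcal P^-|=1$, and $\sum r_i-\#\{i:q_i=1\}$ facets otherwise.*

*Proof.* **Rigidity means noncrossing.** A nonzero map
$$X^i(a,b)\to\tau X^i(a',b')=X^i(a'-1,b'-1)$$
identifies a regular quotient of the source with a regular submodule of the target. So one exists exactly when $a<a'\le b<b'$ after a translation.

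The value of $p(j)$ on a module in the $i$-th tube is the multiplicity of $E^i_{j_i}$ in it. It is therefore nonzero on $X^i(a,b)$ exactly when $[a,b)$ crosses a translate of $[j_i,\infty)$. It is nonzero on $\tau X^i(a,b)$ exactly when $[a,b)$ crosses a translate of $[-\infty,j_i)$. Two half-lines have crossing translates exactly when they point in opposite directions. Hence $S$ is support regular rigid if and only if every $\mathcal N_i(S)$ is a nest.

**Clusters.** Let $\mathbf N=(\mathcal N_1,\dots,\mathcal N_m)$ be maximal nests of a common sign. Let $S(\mathbf N)$ consist of the modules of all their finite intervals, and of all projective vectors whose $m$ half-lines belong to them. Each $\mathcal N_i$ contains half-lines, so $\mathcal N_i(S(\mathbf N))=\mathcal N_i$. Thus the triples $S(\mathbf N)$ are support regular rigid and pairwise incomparable.

Given any support regular rigid $S$, let $x\in\Delta$ be the image of the sum of the generators of $C(S)$. Then $x^i\in C^\circ(\mathcal N_i(S))$. Choose $y\in\Delta$ near $x$ with every $y^i$ generic. By Lemma 1, $\mathcal N(y^i)$ is a maximal nest containing $\mathcal N_i(S)$, and its sign is that of $t(y)$. So $S$ is contained in some $S(\mathbf N)$. The clusters are therefore exactly the $S(\mathbf N)$.

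**Chambers.** In the coordinates of Lemma 1, the cone $\Delta\cap\prod C(\mathcal N_i)$ is defined by two conditions: all $\lambda_I\ge0$, and the sum of the half-line coordinates is the same in every tube. It is thus the product of an orthant with the cone over a product of simplices having $q_1,\dots,q_m$ vertices. Its extreme rays come from the finite intervals and from the choices of one half-line orbit in each tube. Hence it equals $\Phi(C(S(\mathbf N)))$.

Its interior is the nonempty convex set $\Delta\cap\prod C^\circ(\mathcal N_i)$. By Lemma 1, these open sets partition the set of points of $\Delta$ with all components generic. By Theorem B, that set is the complement of the union of the cones. So these open sets are the chambers.

**Walls.** The product description gives exactly the facets (i)–(iii). Their number follows because $\mathcal N_i$ has $r_i$ orbits. By Lemma 1(4), a facet on which $\lambda_{I_c}=0$ lies in the cone of $X^i(c,c^+)$. This module has quasi-length at most $r_i$, so it is a brick.

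In case (iii), $h(c^+)-h(c)=\pm t$ in every tube, so the brick has dimension vector $\eta$. In cases (i) and (ii), the facet is not contained in $t=0$, so the dimension vector of the brick is a real root. Any regular brick whose cone contains the facet has a proportional dimension vector, since both vectors are normal to the facet in $\gamma^\perp$. There is only one indecomposable on the ray of a real root [CB], which proves uniqueness. ∎

**Remark (comparison of labels).** In cases (i) and (ii), [HIKT] describe the label as the cokernel of an approximation over $\Lambda_r$. There a finite interval $[a,b)$ stands for $Y(a,b)$, the half-line $[-\infty,b)$ for the projective $Y(b-r-1,b)$, and a right half-line for a shifted projective. The cokernel is the exchanged module modulo the trace of the other summands, taken in the adjacent chamber where this is nonzero.

This agrees with our formula. Let $I_c=[a,b)$ with $b$ finite. If $c^+<c$, then $I_{c^+}$ also ends at $b$, so the quotient is zero. Suppose $c^+=b$. Every other member containing $c$ contains $b$, so the image of any other summand ends at or before $c$. The interval $[a,c)$, if nonempty, is a valley and attains this bound. So the quotient is $Y(c,c^+)$.

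In case (iii), the quasi-socle of our label is the quasi-simple of its tube that does not occur in $M$, as in [HIKT].

## 6. Mutation

Let $\mathcal C$ be the cluster category of a tame hereditary algebra $H$. Let $T=\bigoplus T_j$ be a basic cluster-tilting object, so that $\operatorname{Hom}(T,\Sigma T)=0$, and let $\Lambda=\operatorname{End}(T)^{op}$. We use the following foundational facts.

**(C1)** [BMRRT, Ke] The category $\mathcal C=D^b(H)/\tau^{-1}\Sigma$ is Hom-finite, Krull–Schmidt and triangulated. It has Serre functor $\Sigma^2$, and $\tau=\Sigma$.

**(C2)** [BMR1, KR] The functor $F=\operatorname{Hom}(T,-)$ induces an equivalence $\mathcal C/(\Sigma T)\to\operatorname{mod}\Lambda$, compatible with Auslander–Reiten theory. Each object $Z$ lies in a triangle $T^1\to T^0\to Z\to\Sigma T^1$ with $T^0,T^1\in\operatorname{add}T$. The class $[T^0]-[T^1]\in\mathbb Z^n$ is independent of the triangle. If $Z$ is indecomposable and not in $\operatorname{add}\Sigma T$, the triangle can be chosen to give a minimal projective presentation of $FZ$, so this class is $g(FZ)$.

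**(C3)** [BMRRT, BMR2] Write $T=\bar T\oplus T_k$. There is a unique other basic cluster-tilting object $T'=\bar T\oplus T_k^*$, and there are triangles
$$T_k^*\to B\to T_k\to\Sigma T_k^*,\qquad T_k\to B'\to T_k^*\to\Sigma T_k.$$
In each, the first two maps are minimal $\operatorname{add}\bar T$-approximations. The quiver $Q$ of $\Lambda$ has no loops or 2-cycles, and $\Lambda'=\operatorname{End}(T')^{op}$ has quiver $\mu_kQ$. The multiplicities $b_j$ and $b'_j$ of $T_j$ in $B$ and $B'$ count the arrows $k\to j$ and $j\to k$.

**(C4)** [BIRS] A cluster-tilted algebra is determined by its quiver.

Let $A^\pm$ be the linear maps of $\mathbb R^n$ which negate the $k$-th coordinate and satisfy, for $j\ne k$,
$$(A^+\theta)_j=\theta_j+b_j\theta_k,\qquad (A^-\theta)_j=\theta_j+b'_j\theta_k.$$
These are the maps $(A_k^\pm)^{tr}$ of [HIKT]. Let $\mu$ equal $A^+$ where $\theta_k\ge0$, and $A^-$ where $\theta_k\le0$. Exchanging $T$ and $T'$ replaces $\mu$ by $\mu^{-1}$.

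**Lemma 2.** *The map $\mu$ is an isomorphism from $\mathfrak D(\Lambda)$ to $\mathfrak D(\Lambda')$. Moreover, there is an equivalence $L$ from*
$$\mathcal A=\{M:\operatorname{Hom}_\Lambda(S_k,M)=0\}\quad\text{to}\quad\mathcal A'=\{N:\operatorname{Hom}_{\Lambda'}(N,S'_k)=0\}$$
*such that, for $M\in\mathcal A$ and $\theta_k\ge0$,*
$$\theta\in D(M)\iff\mu\theta\in D(LM).\tag{4}$$

*Proof.* View modules as contravariant functors on $\operatorname{add}T$ or $\operatorname{add}T'$. The first triangle in (C3) gives maps $\beta_M:M_k\to M(B)$ and $\alpha_N:N(B)\to N_k$. By the approximation property, $M\in\mathcal A$ if and only if $\beta_M$ is injective, and $N\in\mathcal A'$ if and only if $\alpha_N$ is surjective.

The bimodule $P=\operatorname{Hom}(T',T)$ defines adjoint functors $L=P\otimes_\Lambda-$ and $R=\operatorname{Hom}_{\Lambda'}(P,-)$. Neither changes the restriction of a module to $\operatorname{add}\bar T$, and the unit and counit are the identity there. Since $T$ and $T'$ are rigid, the sequences
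$$\operatorname{Hom}(T_k,T)\to\operatorname{Hom}(B,T)\to\operatorname{Hom}(T_k^*,T)\to0,$$
$$\operatorname{Hom}(T',T_k^*)\to\operatorname{Hom}(T',B)\to\operatorname{Hom}(T',T_k)\to0$$
are exact. Apply $-\otimes_\Lambda M$ to the first and $\operatorname{Hom}_{\Lambda'}(-,N)$ to the second. This shows that $\alpha_{LM}$ is the cokernel of $\beta_M$, and that $\beta_{RN}$ is the kernel of $\alpha_N$. Hence $L$ and $R$ are inverse equivalences between $\mathcal A$ and $\mathcal A'$.

Let $\theta_k\ge0$ and $\theta'=\mu\theta$. Then
$$\theta'(N)=\sum_{j\ne k}\theta_j\dim N_j+\theta_k\big(\dim N(B)-\dim N_k\big).$$
So for all modules $M$ and $N$,
$$\theta(M)=\theta'(LM)+\theta_k\dim\ker\beta_M,\qquad\theta(RN)=\theta'(N)+\theta_k\dim\operatorname{coker}\alpha_N.$$
Now let $M\in\mathcal A$, so that $\theta(M)=\theta'(LM)$. If $M$ is semistable and $N\subseteq LM$, then $RN\subseteq M$, so $\theta'(N)\le\theta(RN)\le0$. If $LM$ is semistable and $M''$ is a quotient of $M$, then $LM''$ is a quotient of $LM$, so $\theta(M'')\ge\theta'(LM'')\ge0$. This proves (4).

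Finally, let $M\ne0$ be arbitrary. If $D(M)$ meets $\{\theta_k>0\}$, then $M\in\mathcal A$. By (4), $\mu$ maps $D(M)\cap\{\theta_k\ge0\}$ onto $D(LM)\cap\{\theta'_k\le0\}$. Both cones meet the corresponding open half-spaces, so $\dim D(M)=\dim D(LM)$. Exchanging $T$ and $T'$ treats the other half if $D(M)$ meets $\{\theta_k<0\}$.

These halves cover $D(M)$ unless $D(M)\subseteq\{\theta_k=0\}$. In that case, let $\bar M\in\mathcal A$ be the quotient of $M$ by its largest submodule supported at $k$. When $\theta_k=0$, the module $M$ is semistable if and only if $\bar M$ is. So (4) gives $\mu D(M)=D(L\bar M\oplus S'_k)$. The same arguments apply to $\mu^{-1}$. ∎

Let $\gamma$ and $\gamma'$ be the g-vectors of the null roots of $\Lambda$ and $\Lambda'$.

**Lemma 3.** $\mu\gamma=\gamma'$.

*Proof.* Let $Z$ be a homogeneous quasi-simple $H$-module, so that $\Sigma Z\cong Z$ in $\mathcal C$. By (C2), $M=FZ$ lies at the mouth of a homogeneous tube. Thus $\gamma=[T^0]-[T^1]$ for a minimal triangle $T^1\to T^0\to Z\to\Sigma T^1$. The same $Z$ computes $\gamma'$ from $T'$.

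The space $\operatorname{End}_{\mathcal C}(Z)=\operatorname{End}_H(Z)\oplus\operatorname{Ext}^1_H(Z,Z)$ has dimension two. Since $\operatorname{Hom}(\Sigma T,\Sigma^2Z)\cong M\ne0$, Serre duality gives a nonzero composite $Z\to\Sigma T\to\Sigma^2Z\cong Z$. Hence $\operatorname{End}_\Lambda(M)=K$.

The module $M\cong\tau M$ has a self-extension and $Q$ has no loops, so $M$ is not simple. Therefore $S_k$ does not occur in both the top and the socle of $M$. Now $\operatorname{top}M=\operatorname{top}FT^0$ and $\operatorname{soc}M\cong\operatorname{soc}\tau M\cong\operatorname{top}FT^1$. So $T_k$ is not a summand of both $T^0$ and $T^1$.

Suppose $T^0=U\oplus T_k^a$ with $U,T^1\in\operatorname{add}\bar T$, so that $\gamma_k=a\ge0$. By the octahedral axiom, the cocone of $U\oplus B^a\to T^0\to Z$ is an extension of $T^1$ by $(T_k^*)^a$. It splits, because $T'$ is rigid. Hence
$$\gamma'=[U]+a[B]-a[T_k^*]-[T^1]=A^+\gamma.$$

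Otherwise $T^1=U\oplus T_k^a$ with $U,T^0\in\operatorname{add}\bar T$, and $\gamma_k=-a$. In the same way, the cone of $\Sigma^{-1}Z\to T^1\to U\oplus B'^a$ is $T^0\oplus(T_k^*)^a$. Hence
$$\gamma'=[T^0]+a[T_k^*]-[U]-a[B']=A^-\gamma.\qquad∎$$

**Theorem D.** *Let $\psi$ be $A^+$, $A^-$ or $\mu$, according as $\gamma_k>0$, $\gamma_k<0$ or $\gamma_k=0$. Let $\pi'$ be the orthogonal projection to $\gamma'^\perp$. Then $\pi'\psi$ is a piecewise linear isomorphism from $\mathfrak D_\gamma(\Lambda)$ to $\mathfrak D_{\gamma'}(\Lambda')$. If $\gamma_k\ne0$, it is linear and gives a bijection on cones.*

*Consequently, if the quiver of a tame cluster-tilted algebra is mutation equivalent to a Euclidean quiver $\Gamma$, then its regular wall-and-chamber structure is piecewise linearly isomorphic to that of $K\Gamma$.*

*Proof.* By Lemma 3, for every $w$ we have $\mu(\gamma+\varepsilon w)=\gamma'+\varepsilon\psi(w)$ for small $\varepsilon>0$, and $\psi(w+s\gamma)=\psi(w)+s\gamma'$ for all real $s$. So $\psi$ induces a piecewise linear homeomorphism $\mathbb R^n/\mathbb R\gamma\to\mathbb R^n/\mathbb R\gamma'$. Identify these quotients with $\gamma^\perp$ and $\gamma'^\perp$. The homeomorphism is then $\pi'\psi$, and its inverse is the corresponding map for the reverse mutation. The cone $D_\gamma(M)$ is the image of $D(M)$ in the quotient, and has dimension $\dim D(M)-1$.

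By Lemma 2, $\mu D(M)$ is covered by finitely many cones $D(N)$ of the same dimension as $D(M)$. They are closed, so near $\gamma'$ only those containing $\gamma'$ are needed. The corresponding cones $D_{\gamma'}(N)$ cover $\pi'\psi(D_\gamma(M))$. The same holds for the inverse, so $\pi'\psi$ is an isomorphism.

If $\gamma_k>0$, then $\gamma'_k<0$. All regular $\Lambda$-modules then lie in $\mathcal A$, and all regular $\Lambda'$-modules lie in $\mathcal A'$. By (4), $L$ is an equivalence between them and $\pi'\psi(D_\gamma(M))=D_{\gamma'}(LM)$. The case $\gamma_k<0$ follows by exchanging $T$ and $T'$.

For the last assertion, mutate $T$ along a sequence taking $Q$ to $\Gamma$. By (C3) and (C4), the final algebra is $K\Gamma$. Compose the isomorphisms. ∎
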